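\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\PT}[1]{\mathbf{#1}}
\newcommand{\Sd}{\mathbb{S}^d}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\Hess}{Hess}

\title[The number of stable Riesz configurations]{The number of stable Riesz configurations on the sphere in weak random external fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The number of local minima of the Riesz $s$-energy of $N$ points on the sphere $\Sd$ is conjectured to grow exponentially in $N$. We prove exponential lower and upper bounds for $d-2\le s<d$ after adding a Gaussian external field of arbitrarily small strength, correlated at the interparticle distance. For $s=d-2$, which includes the logarithmic energy on $\mathbb{S}^2$, all local minima are counted. For $d-2<s<d$, which includes Thomson's problem, the upper bound concerns configurations whose mean spacing has the natural order $N^{-1/d}$, and it covers equilibria of every index. The conjecture without the random field is not settled here.
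\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{Potential-theoretical preliminaries}
Throughout, $d\ge2$ and $d-2\le s<d$. We write $\sigma$ for the normalized surface measure on the unit sphere $\Sd\subset\mathbb{R}^{d+1}$. The Riesz kernel is $k(\PT x,\PT y)=k(|\PT x-\PT y|)$, where $k(r)=r^{-s}$ for $s>0$ and $k(r)=\log(1/r)$ for $s=0$. The potential and the energy of a measure $\mu$ are
\[
U^\mu(\PT x):=\int k(\PT x,\PT y)\dd\mu(\PT y),\qquad \mathcal I(\mu):=\int U^\mu\dd\mu ,
\]
and $W_s:=\mathcal I(\sigma)$. The \emph{signed equilibrium} of an external field $Q$ is the signed measure $\eta$ of total charge one for which $U^\eta+Q$ is constant on $\Sd$.

\begin{defn}
A field $Q\in C^2(\Sd)$ is \emph{admissible} if its signed equilibrium $\eta$ has a density with respect to $\sigma$ that lies between two positive constants. In this case $\eta$ minimizes $\mathcal I(\mu)+2\int Q\dd\mu$ among probability measures, and we denote the minimum by $V_Q$.
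\end{defn}

\begin{eg}
The field $Q\equiv0$ is admissible. For a point charge, $Q(\PT x)=q|\PT x-\PT a|^{-s}$ with $q,s>0$ and $R=|\PT a|>1$, the signed equilibrium was found by Brauchart, Dragnev and Saff \cite[Theorem~1.2]{BDS}. By their formula, this field is admissible exactly when
\[
W_s/q>(R+1)^{d-s}(R-1)^{-d}-U^\sigma(\PT a).
\]
For $d=2$ and $s=q=1$ this means that $R-1$ exceeds the golden ratio.
\end{eg}

\subsection{Stable configurations}
The weighted energy of an $N$-point set $\omega=\{\PT x_1,\dots,\PT x_N\}\subset\Sd$ is
\[
E_Q(\omega):=\sum_{i\ne j}k(\PT x_i,\PT x_j)+2N\sum_i Q(\PT x_i).
\]
We call $\omega$ an \emph{equilibrium} if it is a critical point of $E_Q$, and \emph{stable} if it is a local minimum. An equilibrium is \emph{nondegenerate} if the Hessian is invertible there. Configurations are counted without labels. The \emph{mean spacing} of $\omega$ is
\[
\delta(\omega):=\Big(\prod_{i=1}^N\min_{j\ne i}|\PT x_i-\PT x_j|\Big)^{1/N}.
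\]
By a volume argument, $\delta(\omega)\le C_dN^{-1/d}$ for every $\omega$.

The continuous problem has a single minimizer. Much is also known about the global minimizers of the discrete problem without a field; see \cite{D,DS,HRSV} for their separation and \cite{O} for the planar ground state energy. The local minima are less well understood. For Thomson's problem ($d=2$, $s=1$, $Q\equiv0$), the computations of Erber and Hockney \cite{EH} indicate that their number, up to isometry, grows exponentially with $N$; see also \cite{CGS,AW}. Stillinger \cite{St} argued on physical grounds that exponential growth, and nothing faster, is the rule for systems of identical particles. Navarro and Emmerich \cite{NE} have constructed special Coulomb systems with exponentially many nearly degenerate minima.

Here we prove both halves of the exponential law for a weak random perturbation of an arbitrary admissible field.

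\subsection{Weak random fields}
Fix an integer $m\ge d+4$. Let $Y_{\ell j}$ be real spherical harmonics of degree $\ell$ forming an orthonormal basis of $L^2(\sigma)$, and let $\zeta_{\ell j}$ be independent standard normal variables. The field
\begin{equation}\label{G}
G_N:=N^{-1/2}\sum_{\ell,j}\big(1+N^{-2/d}\ell(\ell+d-1)\big)^{-m/2}\zeta_{\ell j}Y_{\ell j}
\end{equation}
has a rotation invariant law, variance of order one, and correlation length of order $N^{-1/d}$. Given an admissible $Q$ and a fixed $\eps\in(0,1]$, set
\[
Q_N:=Q+\eps N^{s/d-1}G_N .
\]
With this normalization the random term changes the energy of a typical particle by about $\eps$ times the scale $N^{s/d}$ of nearest neighbor interactions. Lemma~\ref{lem:gauss} shows that $\sup|Q_N-Q|\to0$ in probability.

From now on, equilibria and stable configurations are those of $E_{Q_N}$. An event holds \emph{with high probability} if its probability tends to one as $N\to\infty$. Unless stated otherwise, the positive constants $c,C,\kappa_0$ depend only on $d,s,m$ and $Q$.

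\begin{thm}\label{thm:lower}
Let $d-2\le s<d$. With high probability there are at least
\[
\exp\big(e^{-C/\eps^2}N\big)
\]
nondegenerate stable configurations $\omega$ with $\delta(\omega)\ge\kappa_0N^{-1/d}$.
\end{thm}

\begin{thm}\label{thm:upper}
Let $d-2<s<d$ and $0<\kappa\le1$. With high probability there are at most
\[
(2/\kappa)^{CN}\eps^{-dN}
\]
equilibria $\omega$, stable or not, with $\delta(\omega)\ge\kappa N^{-1/d}$.

Moreover, for every $K$ there is a $\kappa>0$ such that, with high probability, every configuration with $E_{Q_N}(\omega)\le V_QN^2+KN^{1+s/d}$ satisfies $\delta(\omega)\ge\kappa N^{-1/d}$.
\end{thm}

\subsection{The exceptional case $s=d-2$}
At the endpoint, stability itself controls the spacing, so the upper bound needs no restriction.

\begin{thm}\label{thm:excep}
Let $s=d-2$. With high probability the total number of stable configurations is at most $(C/\eps)^{dN}$.
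\end{thm}

For the two classical problems on $\mathbb{S}^2$ we obtain the following.

\begin{cor}
Let $d=2$, $Q\equiv0$ and $0<\eps\le1$. There are positive constants $c_\eps$ and $C_\eps$ such that, with high probability, each of the following numbers lies between $e^{c_\eps N}$ and $e^{C_\eps N}$:
\begin{enumerate}
\item[(a)] for the logarithmic energy, the number of all stable configurations;
\item[(b)] for the Coulomb energy, the number of stable configurations with mean spacing at least $\kappa_0N^{-1/2}$.
\end{enumerate}
\end{cor}

\begin{rmk}
These results fall short of the conjecture for $\eps=0$, because both exponential rates degenerate as $\eps\to0$. The lower bound uses the rare places where the Gaussian field is large, so it does not apply to a perturbation that is uniformly small on the microscopic scale. For $s>d-2$ we do not know whether the spacing condition can be dropped.
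\end{rmk}

\begin{rmk}
The upper bounds use the Kac--Rice method, which was applied to random landscapes in \cite{F,ABC} and to elastic manifolds in \cite{BBM}. In our setting all particles feel the same field and their interaction is singular. Both difficulties are controlled through the nearest neighbor distances.

The lower bound is a rare region argument in the spirit of Griffiths \cite{Gr}. Its main point is that each of the small traps in the field can be filled or emptied whatever is done at the others, although the interaction has long range and nothing is known about the Hessian. For this we move one particle of a minimizer and average over its new position. That device comes from the work on separation in \cite{D,DS}, and the averaging measures come from \cite{BDS}.
\end{rmk}

Section~\ref{sec:2} introduces the microscopic scale and the averaging kernel. Theorem~\ref{thm:lower} is proved in Section~\ref{sec:3}, Theorem~\ref{thm:upper} in Section~\ref{sec:4}, and Theorem~\ref{thm:excep} in Section~\ref{sec:5}.

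\section{The microscopic scale and a balayage kernel}\label{sec:2}

\subsection{Rescaling}
We always assume that $N$ is large. Put $L:=N^{1/d}$ and $M:=L\Sd$. Let $\mathrm dx$ be the rotation invariant measure of mass $N$ on $M$. The ball $B(x,r):=\{y\in M:|x-y|<r\}$ then has measure $\asymp r^d$ for $r\le2L$. We write $\br{x}:=1+|x|$.

Let $\nu$ be the image of $N\eta$ on $M$. Its density lies between two positive constants. Since $U^\nu(x)=\mathrm{const}-L^{d-s}Q(x/L)$, its covariant Hessian satisfies
\begin{equation}\label{hessnu}
|\nabla^2U^\nu|\le CL^{d-s-2}\le C .
\end{equation}
For a bounded lower semicontinuous function $f$ on $M$, define
\[
\cE_f(x_1,\dots,x_N):=\sum_{i\ne j}k(x_i,x_j)-2\sum_iU^\nu(x_i)+\mathcal I(\nu)+2\sum_if(x_i).
\]
Set $F(x):=\eps G_N(x/L)$ and $x_i=L\PT x_i$. Then $\cE_F=L^{-s}(E_{Q_N}-V_QN^2)$ for $s>0$. For $s=0$ the functions $\cE_F$ and $E_{Q_N}$ differ by a constant. It therefore suffices to study $\cE_F$.

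Partition $M$ into the Voronoi cells of a maximal $\frac12$-separated set. There are $\asymp N$ cells, each of diameter at most one. The letter $\gamma$ denotes both a cell and its center. We write $|f|_\gamma$ for the $C^2$ norm of $f$ on $B(\gamma,2)$, and put
\[
\Lambda_\gamma:=1+|F|_\gamma .
\]
Given a configuration, $n_\gamma$ is the number of its points in $\gamma$, and
\[
r_i:=\min\big\{1,\ \min_{j\ne i}|x_i-x_j|\big\}.
\]
The balls $B(x_i,r_i/3)$ are disjoint. Hence
\begin{equation}\label{pack}
\sum_{x_i\in\gamma}r_i^d\le C .
\end{equation}

\subsection{The Gaussian field}
Let $\|f\|_{H^j}^2:=\int f\,(1-\Delta_M)^jf\dd x$. By \eqref{G}, the Cameron--Martin space of $F/\eps$ is $\cH:=H^m$. Smooth functions with disjoint supports are orthogonal in $\cH$. If $\phi_1,\dots,\phi_n\in\cH$ are nonzero and orthogonal, then
\begin{equation}\label{split}
F=F_0+\sum_{j=1}^n\xi_j\phi_j ,
\end{equation}
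where $F_0,\xi_1,\dots,\xi_n$ are independent centered Gaussians and $\xi_j$ has standard deviation $\eps/\|\phi_j\|_\cH$. We allow $n=0$. See \cite{Bo} for this and for the other standard facts on Gaussian measures used below.

\begin{lem}\label{lem:gauss}
Almost surely $F\in C^2(M)$. For each $t\ge2$ there is a constant $C_t$, independent of $\eps$ and of the $\phi_j$, such that $\sum_\gamma|F_0|_\gamma^t\le C_tN$ with high probability. In particular, $\sum_\gamma\Lambda_\gamma^t\le C_tN$ with high probability.
\end{lem}

\begin{proof}
Let $j=\lfloor d/2\rfloor+3$. The Sobolev inequality on balls of bounded radius is uniform in $L$, so
\[
\int\|f\|^2_{C^2(B(x,3))}\dd x\le C\|f\|_{H^j}^2 .
\]
Since $2(m-j)>d$, formula \eqref{G} gives $\mathbb E\|F\|_{H^j}^2\le CN$. By rotation invariance, $\mathbb E|F|_\gamma^2\le C$. Moments of Gaussian seminorms are comparable, so $\mathbb E|F|_\gamma^t\le C_t$.

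Put $[f]:=(\sum_\gamma|f|_\gamma^t)^{1/t}$. As $F_0=\mathbb E(F\mid F_0)$, we have $\mathbb E[F_0]\le\mathbb E[F]\le C_tN^{1/t}$. Also $[f]\le C\|f\|_\cH$. By the Gaussian concentration inequality, the probability that $[F_0]$ exceeds its mean by $N^{1/t}$ is at most $\exp(-cN^{2/t})$.
\end{proof}

\subsection{The averaging kernel}
Let $\beta:=\min\{d-s,\ s+2-d\}$ if $s>d-2$, and $\beta:=1$ if $s=d-2$. Thus $0<\beta\le1$.

\begin{lem}\label{lem:kernel}
There are nonnegative kernels $p$ and $g$ on $M$, depending only on $r=|x-y|$, such that $p$ is continuous, $\int p(x,y)\dd y=1$, and
\begin{equation}\label{bal}
\int p(x,y)k(y,z)\dd y=k(x,z)-g(x,z)+\bar g,\qquad \bar g:=\frac1N\int g(x,y)\dd y .
\end{equation}
They satisfy
\begin{gather}
p(x,y)\le C\br{r}^{-d-\beta},\qquad p(x,y)\le C\br{x-x'}^{d+3}p(x',y),\label{pbounds}\\
g\asymp1+k(r)\quad\text{for } r\le1,\qquad g\le Cr^{-d-\beta}\quad\text{for } r\ge1.\label{gbounds}
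\end{gather}
If $s>d-2$, then $k-g=(1+r^2)^{-s/2}$.
\end{lem}

\begin{proof}
Suppose first that $s>d-2$. The proof of \cite[Theorem~1.2]{BDS} shows that for $|\PT a|=R>1$ and $\PT z\in\Sd$,
\[
\int\frac{(R^2-1)^{d-s}}{W_s|\PT y-\PT a|^{2d-s}}\,k(\PT y,\PT z)\dd\sigma(\PT y)=|\PT z-\PT a|^{-s}.
\]
Take $\PT a=R\PT x$ with $(R-1)^2/R=L^{-2}$. Then $|\PT z-\PT a|^2=R(|\PT z-\PT x|^2+L^{-2})$. After rescaling, the identity reads
\begin{equation}\label{p0}
\int p_0(x,y)k(y,z)\dd y=k(x,z)-g(x,z),
\end{equation}
where
\[
p_0=\frac{(4+L^{-2})^{(d-s)/2}}{W_s\,(1+r^2)^{d-s/2}},\qquad g=r^{-s}-(1+r^2)^{-s/2}.
\]
This $g$ satisfies \eqref{gbounds}.

Now let $s=d-2$. Let $p_1$ be the probability kernel proportional to $\br r^{-d-3}$, and let $\pi$ be the law of $|x-y|$ under $p_1(x,y)\dd y$. Then $\pi(r>\rho)\le C\br\rho^{-3}$ and $\pi(r>2)\ge c$. Consider the uniform probability measure on $\{y:|x-y|=r\}$. By \cite[Section~7]{BDS}, its potential at distance $\rho$ from $x$ equals
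\begin{align*}
&k(\max\{r,\rho\})\,v(\min\{r,\rho\}), & v(r)&:=\big(1-r^2/(4L^2)\big)^{-s/2}, &&\text{if } s>0,\\
&k(\max\{r,\rho\})+v(\min\{r,\rho\}), & v(r)&:=-\tfrac12\log\big(1-r^2/(4L^2)\big), &&\text{if } s=0.
\end{align*}
For $s>0$ it follows that \eqref{p0} holds with
\[
p_0=\frac{p_1}{v},\qquad g(\rho)=\int_{r>\rho}\Big(k(\rho)-k(r)\frac{v(\rho)}{v(r)}\Big)\dd\pi(r).
\]
The integrand lies between $k(\rho)-k(r)$ and $k(\rho)$, which gives \eqref{gbounds}.

For $s=0$ take
\[
p=p_1,\qquad g(\rho)=\int_{r>\rho}\big(\log(r/\rho)+v(r)-v(\rho)\big)\dd\pi(r).
\]
Here $v$ is increasing, $v\le C$ on $[0,L]$, and $\int_{r>L}v\dd\pi\le CL^{-3}$. This gives \eqref{gbounds}, and \eqref{pbounds} is clear. Identity \eqref{bal} holds with some additive constant, and integration in $z$ shows that the constant is $\bar g$.

It remains to normalize $p_0$ when $s>0$. By \eqref{gbounds}, $\bar g\asymp1/N$. Integrating \eqref{p0} in $z$, we see that $p_0(x,\cdot)$ has mass $1-L^s\bar g/W_s$. So $p:=p_0+L^s\bar g/(NW_s)$ is a probability kernel satisfying \eqref{bal}. The added constant is $\asymp L^{s-2d}$. Hence $p\asymp\br r^{s-2d}$ if $s>d-2$, and $p\asymp\br r^{-d-3}+L^{-d-2}$ if $s=d-2$. In both cases \eqref{pbounds} follows.
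\end{proof}

We write $\sP f(x):=\int p(x,y)f(y)\dd y$ and $g*\mu(x):=\int g(x,y)\dd\mu(y)$. By \eqref{gbounds} there is a constant $c_0>0$ with
\begin{equation}\label{gnu}
c_0\le g*\nu\le C .
\end{equation}

\begin{lem}\label{lem:spacing}
Suppose that a configuration satisfies $\sum_{i\ne j}g(x_i,x_j)\le\sum_\gamma n_\gamma a_\gamma$, where $\sum_\gamma a_\gamma^2\le AN$. Then its mean spacing on $\Sd$ is at least $\kappa N^{-1/d}$, where $\kappa=\kappa(A)>0$.
\end{lem}

\begin{proof}
Let $\Sigma:=\sum_{i\ne j}g(x_i,x_j)$. By \eqref{gbounds}, $\sum n_\gamma^2\le N+C\Sigma$ and $\sum\log(1/r_i)\le C\Sigma$. The Cauchy--Schwarz inequality gives $\Sigma^2\le AN(N+C\Sigma)$. Hence $\Sigma\le C(A)N$.
\end{proof}

\section{Traps: Proof of Theorem \ref{thm:lower}}\label{sec:3}

\subsection{Moving one particle}
Let $f$ be bounded and lower semicontinuous. Then $\cE_f$ has a global minimizer $(x_1,\dots,x_N)$. Put
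\begin{gather*}
\mu:=\sum_j\delta_{x_j},\qquad h:=U^\mu-U^\nu,\qquad h_i:=\sum_{j\ne i}k(\cdot,x_j)-U^\nu,\\
e_i:=h_i(x_i)+f(x_i),\qquad u_i:=h_i+f-e_i .
\end{gather*}
Moving $x_i$ to $y$ changes the energy by $2u_i(y)$. Therefore $u_i\ge0$ on $M$. By \eqref{bal},
\[
\sP h_i(x_i)=h_i(x_i)-\sum_{j\ne i}g(x_i,x_j)+g*\nu(x_i)-\bar g .
\]
Together with \eqref{gnu}, this gives
\begin{equation}\label{move}
\sP u_i(x_i)+\sum_{j\ne i}g(x_i,x_j)+f(x_i)\le C+\sP f(x_i).
\end{equation}
The first two terms on the left are nonnegative.

\subsection{A single trap}
Given $T\ge4^d$, put $a:=T^{-1/d}$. Fix a smooth function $\psi$ with compact support in $(0,2a)$ such that $0\le\psi\le1$ and $\psi(a)=1$. For $b\in M$ define
\[
\psi_b(x):=\psi(|x-b|),\qquad
\chi_b^+:=\tfrac T2\,\mathbf 1_{\{|x-b|<a\}},\qquad
\chi_b^-:=-\tfrac T2\,\mathbf 1_{\{|x-b|\le a\}} .
\]
Both $\chi_b^+$ and $\chi_b^-$ are lower semicontinuous. A large multiple of $\psi_b$ is a ring-shaped barrier, and $\chi_b^\pm$ penalizes or rewards a particle inside it. We also set
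\[
\lambda:=2+2(d+3)/\beta,\qquad \theta:=\beta/(4\lambda).
\]

\begin{lem}\label{lem:trap}
For every $K\ge1$ there is a $T$, independent of $N$, with the following property. Let $f=f'+\xi\psi_b+\chi_b^\pm$ be bounded and lower semicontinuous, where
\[
T\le\xi\le T+1,\qquad |f'(x)|\le K\br{x-b}^\theta\quad\text{on } M.
\]
Then no global minimizer of $\cE_f$ has a point with $|x_i-b|=a$. With the sign $+$, it has no point in $B(b,a)$. With the sign $-$, it has at least one point in $B(b,a)$.
\end{lem}

\begin{proof}
In this proof the constants may depend on $K$, but not on $T$. Let $w(x):=\br{x-b}^\theta$, so that $w(y)\le w(x)\br{x-y}^\theta$. The function $|f-f'|$ has integral at most $CTa^d=C$. Since $\theta<\beta$, \eqref{pbounds} gives
\begin{equation}\label{Pf}
\sP|f|\le Cw .
\end{equation}
By \eqref{move}, $f(x_i)\le Cw(x_i)$ for all $i$. On the other hand, $f\ge T/2-2K$ on $\{|x-b|=a\}$. With the sign $+$, the same bound holds on $B(b,a)$. For large $T$ this proves the first two assertions.

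Now take the sign $-$, and suppose that $|x_i-b|>a$ for all $i$. Then $f(x_i)\ge-Kw(x_i)$, and \eqref{move} yields
\begin{equation}\label{local}
\sP u_i(x_i)\le Cw(x_i),\qquad n_\gamma\le Cw(\gamma).
\end{equation}
The second bound uses $g\ge c$ for pairs of points in one cell. We shall find a particle that lowers the energy by moving to $b$.

The function $H:=\sP h$ is continuous. Since $\mu$ and $\nu$ have the same mass, \eqref{bal} gives
\begin{equation}\label{hH}
h-H=g*\mu-g*\nu .
\end{equation}
Let $\Phi(x):=\tau|x-b|^{\beta/2}$. We have $|\Phi(x)-\Phi(y)|\le\tau|x-y|^{\beta/2}$. So we can fix $\tau>0$ such that $|\Phi-\sP\Phi|\le c_0/2$.

Let $z$ be a point where $H-\Phi$ attains its maximum. Then $(H-\Phi)(z)\ge\sP(H-\Phi)(z)$. Applying $\sP$ to \eqref{hH} and using \eqref{gnu}, we obtain
\[
\sP(g*\mu)(z)\ge c_0/2 .
\]
Let $x_i$ be a particle nearest to $z$. By \eqref{pbounds} and \eqref{gbounds},
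\[
\int p(z,y)g(y,x)\dd y\le C\br{z-x}^{-d-\beta}.
\]
We sum this over the particles, cell by cell. By \eqref{local} and $\theta\le\beta/2$,
\[
c_0/2\le C\sum_j\br{z-x_j}^{-d-\beta}\le Cw(z)\br{z-x_i}^{-\beta/2}.
\]
Consequently
\begin{equation}\label{near}
\br{z-x_i}\le Cw(z)^{2/\beta},\qquad w(x_i)\le Cw(z)^2 .
\end{equation}
Since $u_i\ge0$, the second inequality in \eqref{pbounds}, with \eqref{local} and \eqref{near}, gives
\[
\sP u_i(z)\le C\br{z-x_i}^{d+3}\,\sP u_i(x_i)\le Cw(z)^\lambda .
\]
We have $h=u_i-f+e_i+k(\cdot,x_i)$ and $\sP k(\cdot,x_i)\le C$. With \eqref{Pf} this shows that $H(z)\le e_i+Cw(z)^\lambda$. By the choice of $z$, and because $\Phi(b)=0$,
\begin{equation}\label{Hb}
H(b)\le e_i+Cw(z)^\lambda-\Phi(z).
\end{equation}

Finally we evaluate $u_i$ at $b$. No particle lies within distance $a$ of $b$, so \eqref{gbounds} and \eqref{local} give $g*\mu(b)\le C(1+k(a))$. We also have $f(b)\le K-T/2$ and
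\[
-k(b,x_i)\le\log\br{b-x_i}\le Cw(x_i)\le Cw(z)^2 .
\]
Combining these bounds with \eqref{hH} and \eqref{Hb}, we find
\begin{align*}
0\le u_i(b)&=h(b)-k(b,x_i)+f(b)-e_i\\
&\le C\big(1+k(a)\big)-\frac T2+\Big\{C\br{z-b}^{\beta/4}-\tau|z-b|^{\beta/2}\Big\}.
\end{align*}
The expression in braces is bounded above by a constant. Moreover, $k(a)$ equals $T^{s/d}$ or $d^{-1}\log T$, so $k(a)=o(T)$. For large $T$ we have a contradiction.
\end{proof}

\subsection{Traps in the Gaussian field}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $\mathcal B$ be a maximal $1$-separated subset of $M$, so that $\#\mathcal B\asymp N$. The functions $\psi_b$, $b\in\mathcal B$, have disjoint supports. As in \eqref{split}, write
\[
F=F_0+\sum_{b\in\mathcal B}\xi_b\psi_b .
\]
The Sobolev inequality gives $\|\psi_b\|_\cH\ge c$, and clearly $\|\psi_b\|_\cH\le C(T)$. So the standard deviation of $\xi_b$ lies between $c(T)\eps$ and a constant independent of $T$.

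Apply Lemma~\ref{lem:gauss} with $t=(d+1)/\theta$. With high probability,
\[
\sum_{b\in\mathcal B}\sum_\gamma|F_0|_\gamma^t\,\br{\gamma-b}^{-d-1}\le CN .
\]
On this event, at least half of the sites $b\in\mathcal B$ satisfy
\begin{equation}\label{tame0}
|F_0(x)|\le K_0\br{x-b}^\theta\quad\text{for all } x\in M,
\end{equation}
with $K_0\ge1$ independent of $T$ and $\eps$. By a union bound we can enlarge $K_0$, again independently of $T$ and $\eps$, so that for each $b$ the event
\begin{equation}\label{tame1}
|\xi_{b'}|\le K_0\br{b'-b}^\theta\quad\text{for all } b'\in\mathcal B\setminus\{b\}
\end{equation}
has probability at least $1/2$. Now fix $T$ according to Lemma~\ref{lem:trap} with $K=5K_0$.

Let $\mathcal T$ be the set of sites satisfying \eqref{tame0}, \eqref{tame1} and $T\le\xi_b\le T+1$. We claim that, with high probability,
\begin{equation}\label{manytraps}
\#\mathcal T\ge e^{-C/\eps^2}N .
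\end{equation}
Let $A_b$ be the event that $T\le\xi_b\le T+1$ and that \eqref{tame1} holds for those $b'$ with $|b'-b|\le L^{1/2}$. These events are independent of $F_0$, and $\mathbb P(A_b)\ge e^{-C/\eps^2}$. Two of them are independent when their sites are more than $2L^{1/2}$ apart. Condition on an $F_0$ for which half of the sites satisfy \eqref{tame0}. The number of these sites at which $A_b$ occurs has mean at least $ce^{-C/\eps^2}N$ and variance at most $CN^{3/2}$. Furthermore, $\max_b|\xi_b|\le L^{\theta/2}$ with high probability, and then $A_b$ implies all of \eqref{tame1}. Chebyshev's inequality proves \eqref{manytraps}.

For $S\subset\mathcal T$ put
\[
f_S:=F+\sum_{b\in S}\chi_b^-+\sum_{b\in\mathcal T\setminus S}\chi_b^+ ,
\]
and let $X_S$ be a global minimizer of $\cE_{f_S}$. If $b\ne b'$ both lie in $\mathcal T$, then $T\le\xi_{b'}\le K_0\br{b'-b}^\theta$. Together with \eqref{tame0} and \eqref{tame1}, this shows that $f_S$ satisfies the hypotheses of Lemma~\ref{lem:trap} at every $b\in\mathcal T$.

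It follows that $f_S-F$ is constant near each point of $X_S$. Hence $X_S$ is a local minimizer of $\cE_F$. It also follows that $X_S$ meets $B(b,a)$, for $b\in\mathcal T$, if and only if $b\in S$. So the $2^{\#\mathcal T}$ configurations $X_S$ are distinct. They are almost surely nondegenerate by Lemma~\ref{lem:KR} below.

It remains to check the spacing. Sum \eqref{move} over $i$ and use $|f_S|\le|F|+T$. This gives $\sum_{i\ne j}g(x_i,x_j)\le\sum n_\gamma a_\gamma$ with
\[
a_\gamma:=CT+C\sum_{\gamma'}\Lambda_{\gamma'}\br{\gamma-\gamma'}^{-d-\beta}.
\]
By Schur's test and Lemma~\ref{lem:gauss}, $\sum a_\gamma^2\le CN$ with high probability. Lemma~\ref{lem:spacing} now applies to all the $X_S$ at once.
\end{proof}

\section{Counting equilibria: Proof of Theorem \ref{thm:upper}}\label{sec:4}

Let $K\ge1$. We call a critical point of $\cE_F$ \emph{$K$-regular} if
\[
\sum_i\log(1/r_i)\le KN\qquad\text{and}\qquad|\det\Hess\cE_F|\le e^{KN}.
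\]
The Hessian is taken in orthonormal frames on $M^N$. No lower bound on the determinant is imposed.

\begin{lem}\label{lem:KR}
Almost surely all equilibria are nondegenerate. The expected number of $K$-regular equilibria is at most $e^{CKN}\eps^{-dN}$.
\end{lem}

\begin{proof}
For each integer $l\ge0$, fix a cover of $M$ by balls of radius $2^{-l}/10$ with bounded overlap. Given a labeled configuration, choose $\rho_i=2^{-l_i}$ with $r_i/2<\rho_i\le r_i$, and a ball $B(c_i,\rho_i/10)$ of the corresponding cover that contains $x_i$. Then
\[
|c_i-c_j|\ge\big(\tfrac12-\tfrac1{10}\big)(\rho_i+\rho_j)\qquad(i\ne j),
\]
so the balls $B(c_i,\rho_i/4)$ are disjoint. In this way the configuration space is covered by countably many boxes $D=\prod_iB(c_i,\rho_i/10)$.

Fix such a box. Let $z_{i1},\dots,z_{id}$ be the coordinates near $c_i$ given by orthogonal projection onto the tangent plane. Take a smooth cutoff $\varphi$ that equals $1$ on $[0,1/8]$ and $0$ on $[1/5,\infty)$, and set
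\[
\phi_{i\alpha}(x):=z_{i\alpha}(x)\,\varphi(|x-c_i|/\rho_i).
\]
These $dN$ functions are orthogonal in $\cH$. For different $i$ their supports are disjoint, and for equal $i$ they have different reflection symmetries. Also $\|\phi_{i\alpha}\|_\cH\le C\rho_i^{-m}$. In the decomposition $F=F_0+\sum\xi_{i\alpha}\phi_{i\alpha}$, the vector $\xi\in\mathbb R^{dN}$ is therefore independent of $F_0$ and has density at most
\[
\Pi:=\prod_i\big(C\rho_i^{-m}/\eps\big)^d .
\]

On $D$ we have $\cE_F(z)=\cE_{F_0}(z)+2\,\xi\cdot z$. Condition on $F_0$, and consider the $C^1$ map $\Psi:=-\frac12\nabla_z\cE_{F_0}$. The equilibria in $D$ are the solutions of $\Psi(z)=\xi$. For every Borel set $Z\subset D$ determined by $F_0$, the area formula gives
\begin{equation}\label{area}
\mathbb E\big(\#\{z\in Z:\Psi(z)=\xi\}\bigm|F_0\big)\le\Pi\int_Z|\det\nabla\Psi|\dd z .
\end{equation}
Taking $Z=\{\det\nabla\Psi=0\}$ proves the first assertion.

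At a critical point, $|\det\nabla\Psi|\le C^N|\det\Hess\cE_F|$. So all $K$-regular equilibria in $D$ lie in $Z=\{|\det\nabla\Psi|\le C^Ne^{KN}\}$. Moreover, they are covered by boxes with $\sum l_i\le3KN$, and for these boxes $\Pi\le e^{CKN}\eps^{-dN}$. By \eqref{area}, such a box contributes at most
\[
e^{CKN}\eps^{-dN}\operatorname{vol}(D)
\]
to the expected number of labeled $K$-regular equilibria.

For a fixed sequence $(l_i)$, the volumes of the boxes add up to at most $(CN)^N$. There are at most $2^{4KN}$ sequences with $\sum l_i\le3KN$. To remove the labels we divide by $N!\ge(N/e)^N$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
We work on the event $\sum\Lambda_\gamma^2\le CN$ from Lemma~\ref{lem:gauss}. We show that every equilibrium with $\delta(\omega)\ge\kappa N^{-1/d}$ is $K$-regular with $K=C\log(2/\kappa)$. The first assertion then follows from Lemma~\ref{lem:KR} and Markov's inequality.

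Let $\tilde r_i:=\min_{j\ne i}|x_i-x_j|$. The spacing condition says that $\sum\log\tilde r_i\ge N\log\kappa$. The balls $B(x_i,\tilde r_i/3)$ are disjoint, so $\sum\log^+\tilde r_i\le\sum\tilde r_i^{\,d}\le CN$. Hence
\begin{equation}\label{logr}
\sum_i\log(1/r_i)\le CN\log(2/\kappa).
\end{equation}
By \eqref{pack} and the arithmetic-geometric mean inequality in each cell,
\begin{equation}\label{entropy}
\sum_\gamma n_\gamma\log n_\gamma\le CN+d\sum_i\log(1/r_i).
\end{equation}

Put $m_\gamma:=\sum_{\gamma'}n_{\gamma'}\br{\gamma-\gamma'}^{-s-2}$. Since $s+2>d$, we have $\sum m_\gamma\le CN$. The second covariant derivatives of $k(x,y)$ are bounded by $C|x-y|^{-s-2}$. Let $x_i\in\gamma$. By \eqref{hessnu}, each of the $d$ rows of the Hessian that belong to $x_i$ has norm at most
\[
C\Lambda_\gamma+C\sum_{j\ne i}|x_i-x_j|^{-s-2}\le Cr_i^{-s-2}(\Lambda_\gamma+m_\gamma).
\]
Hadamard's inequality and the elementary bound $n\log y\le n\log n+y$ give
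\begin{align*}
\log|\det\Hess\cE_F|\le CN&+d(s+2)\sum_i\log(1/r_i)\\
&+d\sum_\gamma\big(n_\gamma\log n_\gamma+\Lambda_\gamma+m_\gamma\big).
\end{align*}
By \eqref{logr} and \eqref{entropy}, the right side is at most $CN\log(2/\kappa)$, as required.

For the second assertion write $k=k_1+g$. The kernel $k_1=(1+r^2)^{-s/2}$ is a mixture of Gaussians, so it is positive definite. With $\mu=\sum\delta_{x_i}$,
\begin{align*}
\cE_F={}&\iint k_1\dd(\mu-\nu)\dd(\mu-\nu)-N+\sum_{i\ne j}g(x_i,x_j)\\
&-2\int g*\nu\dd\mu+\int g*\nu\dd\nu+2\int F\dd\mu\\
\ge{}&\sum_{i\ne j}g(x_i,x_j)-C\sum_\gamma n_\gamma\Lambda_\gamma .
\end{align*}
The energy hypothesis means that $\cE_F\le KN$. So Lemma~\ref{lem:spacing} applies with $a_\gamma=K+C\Lambda_\gamma$.
\end{proof}

\section{The exceptional case $s=d-2$: Proof of Theorem \ref{thm:excep}}\label{sec:5}

We work on the event $\sum\Lambda_\gamma^d\le CN$ from Lemma~\ref{lem:gauss}. By Lemma~\ref{lem:KR} and Markov's inequality, it suffices to show that every stable configuration is $K$-regular for a constant $K$.

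Away from the diagonal,
\[
\Delta_Mk(\cdot,y)=\frac1{2L^2}\quad\text{if } d=2,\qquad
\Delta_Mk(\cdot,y)=\frac{d(d-2)}{4L^2}\,k(\cdot,y)\quad\text{if } d\ge3 .
\]
Fix a stable configuration. Put $A:=0$ if $d=2$, and
\[
A:=L^{-2}\max_i\sum_{j\ne i}k(x_i,x_j)\quad\text{if } d\ge3 .
\]
Let $t_i$ be the trace of the $i$th diagonal block of the Hessian. By the formulas above and \eqref{hessnu},
\begin{equation}\label{trace}
t_i\le C\big(1+A+|\nabla^2F(x_i)|\big).
\end{equation}

Suppose that $|x_i-x_j|\le1$. Differentiate $\cE_F$ once in $x_i$ and once in $x_j$, along the geodesic that joins them. The result has absolute value at least $c|x_i-x_j|^{-d}$. Since the Hessian is positive semidefinite, this absolute value is at most $\sqrt{t_it_j}$. From \eqref{trace} and \eqref{pack} we conclude that
\begin{equation}\label{sep}
r_i^{-d}\le C(A+\Lambda_\gamma)\quad\text{for } x_i\in\gamma,\qquad n_\gamma\le C(A+\Lambda_\gamma).
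\end{equation}

We next show that $A\le C$ when $d\ge3$. Let $\varrho:=\sum_jr_j^{-d}\,\mathbf 1_{B(x_j,r_j/3)}$. These balls are disjoint, so \eqref{sep} gives
\begin{align*}
\int\varrho^d\dd x\le C\sum_jr_j^{-d(d-1)}
&\le CNA^{d-1}+C\sum_\gamma(A+\Lambda_\gamma)\Lambda_\gamma^{d-1}\\
&\le CN(1+A)^{d-1}.
\end{align*}
For $j\ne i$ and $y\in B(x_j,r_j/3)$ we have $k(x_i,x_j)\le Ck(x_i,y)$. The norm of $k(x_i,\cdot)$ with exponent $d/(d-1)$ is at most $CL$. By H\"older's inequality,
\[
\sum_{j\ne i}k(x_i,x_j)\le C\int k(x_i,y)\varrho(y)\dd y\le CL^2(1+A)^{1-1/d}.
\]
Thus $A\le C(1+A)^{1-1/d}$, and so $A\le C$.

In every dimension, \eqref{trace} and \eqref{sep} now yield
\[
\sum_i\big(t_i+r_i^{-d}\big)\le C\sum_\gamma\Lambda_\gamma^2\le CN .
\]
In particular, $\sum\log(1/r_i)\le CN$. The eigenvalues of the Hessian are nonnegative, so
\[
0\le\det\Hess\cE_F\le\Big(\frac1{dN}\sum_it_i\Big)^{dN}\le C^N .
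\]
Hence the configuration is $K$-regular with a constant $K$. \qed

\end{document}
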